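\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\td}{td}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bs}{\bar\sigma}

\begin{document}

\title{Automorphisms and Cohomology of Hyperk\"ahler Sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

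\begin{abstract}
We show that a compact hyperk\"ahler manifold of complex dimension six has no
nontrivial automorphism acting as the identity on rational cohomology. Nothing is
assumed about its deformation type or its Betti numbers. We also show that such a
manifold has $b_3\le 12$, that $b_3\le 8$ if $b_2\ge 5$, and that $b_3=0$ if
$b_2\ge 8$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper contains two results on hyperk\"ahler sixfolds. One says that an
automorphism is determined by its action on cohomology, and the other bounds the
third Betti number. A \emph{hyperk\"ahler manifold} always means a simply
connected compact K\"ahler manifold $X$ such that $\HH^0(X,\Omega^2_X)$ is spanned
by a symplectic form $\sigma$. Dimensions are complex, and $e(X)$ is the
topological Euler characteristic.

\begin{definition}
An automorphism of $X$ is \emph{numerically trivial} if it acts as the identity on
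$\HH^*(X,\QQ)$. These automorphisms form a group $\Aut_\QQ(X)$.
\end{definition}

For K3 surfaces, the triviality of $\Aut_\QQ(X)$ is the uniqueness part of the
Torelli theorem. The only other dimension in which we know of a result covering
all hyperk\"ahler manifolds is four~\cite[Theorem~1.1]{JL}.

\begin{thm}[Jiang and Liu]
If $X$ is a hyperk\"ahler fourfold, then $\Aut_\QQ(X)=\{1\}$.
\end{thm}

The question whether this holds in all dimensions is raised in the introduction
of~\cite{JL}. We settle the next case.

\begin{thm}\label{thm:main}
If $X$ is a hyperk\"ahler sixfold, then the map
\[
\Aut(X)\longrightarrow \mathrm{GL}(\HH^*(X,\QQ))
\]
is injective.
\end{thm}

\begin{remark}
Beyond dimension four, the question has been studied through explicit models of
the known deformation types:
\begin{itemize}
\item Hilbert schemes of points on K3 surfaces, by Beauville~\cite{Be2};
\item generalized Kummer manifolds, by Oguiso~\cite{Og};
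\item O'Grady's manifolds, by Mongardi and Wandel~\cite{MW}.
\end{itemize}
The sixfolds of Kummer type and of O'Grady type have nontrivial automorphisms
acting trivially on $\HH^2$. So $\HH^*$ cannot be replaced by $\HH^2$ in
Theorem~\ref{thm:main}. We do not settle the question in dimension eight or more.
\end{remark}

The Lefschetz formula will show that a counterexample to Theorem~\ref{thm:main}
has $e(X)=0$ and $\chi(X,\Omega^1_X)\ge 6$. Our second result rules this out.

\begin{thm}\label{thm:b3}
Let $X$ be a hyperk\"ahler sixfold.
\begin{enumerate}
\item We have $b_3(X)\in\{0,4,8,12\}$.
\item If $b_2(X)\ge 5$, then $b_3(X)\le 8$. If $b_2(X)\ge 8$, then $b_3(X)=0$.
\item If $e(X)=0$, then $b_3(X)\le 8$ and $\chi(X,\Omega^1_X)\le 5$.
\end{enumerate}
\end{thm}

Both statements in (2) are sharp, in the sense that a generalized Kummer sixfold
has $b_2=7$ and $b_3=8$. Fu, Wang, Wang and Zheng~\cite{FWWZ} recently proved that
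a hyperk\"ahler sixfold has $b_2\le 23$, and that $b_3=0$ when $b_2\ge 19$.

Theorem~\ref{thm:b3} rests on the Lie bracket defined by the Atiyah
class~\cite{Ka,RW} and on Hodge--Riemann positivity. Bounding Betti numbers by
combining Rozansky--Witten theory~\cite{HS} with positivity for the class $c_2$ is
an idea of Guan~\cite{Gu}. It was developed in higher dimension by Beckmann and
Song~\cite{BS} and by Sawon~\cite{Saw}; see also Jiang~\cite{Ji}. Here we regard
the classes in $\HH^{2,1}(X)$ as endomorphisms commuting with the bracket. In
dimension six this determines their quartic traces. We then apply positivity in a
tensor bundle that is not a bundle of differential forms.

The paper is arranged as follows. Section~\ref{sec:atiyah} proves the trace
identities and the resulting inequalities. Section~\ref{sec:betti} expresses them
in characteristic numbers and proves Theorem~\ref{thm:b3}.
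Section~\ref{sec:fixed} proves Theorem~\ref{thm:main} by studying the fixed locus,
as Jiang and Liu did for fourfolds. The form of the Hodge--Riemann relation that
we need is proved in the appendix.

\section{Atiyah Class and Trace Identities}\label{sec:atiyah}

In this section $X$ is a hyperk\"ahler manifold of dimension $2n$, with
$n\in\{2,3\}$. Put
\[
k=h^{1,1}(X)=b_2-2\ge 1,\qquad h=h^{2,1}(X)=b_3/2 .
\]
We have $\HH^*(X,\OO_X)=\CC[\bs]/(\bs^{n+1})$. In particular,
\emph{every class of odd degree in $\HH^*(X,\OO_X)$ vanishes}. All the identities
below are homogeneous of cohomological degree at most $2n$. We therefore omit the
powers of $\bs$ and regard classes in $\HH^{2r}(X,\OO_X)$, $r\le n$, as numbers.

\refstepcounter{thm}
\subsection*{\thethm.~Sign conventions}
Let $L$ be the tangent bundle, declared to be odd. For a tensor bundle $W$, give
$\HH^q(X,W)$ the parity of $W$ plus $q$, and use the Koszul sign rule throughout.
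Then $\sigma$ is a nondegenerate \emph{symmetric} form on $L$. The Atiyah class,
which lies in $\HH^1(X,\Sym^3T_X)$, is an even and totally \emph{antisymmetric}
tensor $f_{abc}$ on $L$; see~\cite{Ka,RW}.

Computations by contraction of indices are valid in any symmetric monoidal
category. So we may compute with even tensors as if $L$ were a vector space with
an orthonormal basis, provided that its dimension is taken to be
\[
d=\delta_{aa}=-2n .
\]
Repeated indices are contracted. The trace of an endomorphism of $L$ in this
calculus is $\str=-\tr$.

Let $J\subset\End(L)$ be the bundle of symmetric endomorphisms, that is, those
which are self-adjoint for $\sigma$. Then $J\cong\Omega_X^2$ and
$J=\OO_X\oplus J_0$, where $J_0$ is the traceless part. The rank of $J_0$ is $5$
for $n=2$ and $14$ for $n=3$. We give $J$ the form $\str(AB)$ and write
$A'=A-\str(A)/d$ for the traceless part of $A$. The bundles $J$ and $J_0$ are
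even, and $\Tr$ denotes the ordinary trace of an endomorphism of either one.

\refstepcounter{thm}
\subsection*{\thethm.~Three classes of degree two}
View $f$ as a bracket on $L$, and let $f_a=[a,\cdot\,]$ be the corresponding
antisymmetric endomorphisms. Put
\[
C=-f_af_a\in \HH^2(X,J),\qquad\text{so that}\qquad
C_{ab}=f_{ace}f_{bce}=-\str(f_af_b).
\]
Under $J\cong\Omega^2_X$, the class $C$ is a nonzero multiple of $c_2(X)$. Since
$X$ is not flat, $\int_Xc_2(\sigma\bs)^{n-1}\ne0$ (see~\cite{HS}), and so
$\str C\neq0$. We rescale $f$ so that $\str C=1$, and define
\begin{equation}\label{eq:theta}
\theta=\str(C^2).
\end{equation}

By Serre duality and Lemma~\ref{lem:HR}(1), the pairings on $\HH^1(X,L)$ and on
$\HH^1(X,J_0)$ with values in $\HH^2(X,\OO_X)$ are nondegenerate. The first space
is even, of dimension $k$. Choose an orthonormal basis $v_1,\dots,v_k$ and put
\[
V=\frac1k\sum_{r=1}^k v_r\otimes v_r\in\HH^2(X,J).
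\]
Then $\str V=1$ and $\str (V^2)=1/k$.

The space $\HH^1(X,J_0)=\HH^1(X,\Omega^2_X)$ is odd, of dimension $h$. In ordinary
terms its pairing is alternating, so \emph{$h$ is even}. The tautological element
of $\HH^1(X,J_0)^*\otimes\HH^1(X,J_0)$ is even. We write it as $u_i$, and use the
symmetric tensor $\str(u_iu_j)$ to contract the indices $i,j$. Thus
\[
\str(u_iu_j)=\delta_{ij},\qquad N:=\delta_{ii}=-h .
\]
Finally put $P=u_iu_i\in\HH^2(X,J)$, so that $\str P=N$.

\begin{lem}\label{lem:central}
The following relations hold.
\begin{enumerate}
\item $[f_a,f_b]=f_{abc}f_c$.
\item $CV=0$.
\item Every class in $\HH^*(X,\End L)$ commutes with $f_a$, and hence with $C$.
\item $Cu_iu_j=Cu_ju_i$.
\end{enumerate}
\end{lem}

\begin{proof}
A class $x\in\HH^q(X,W)$ is a morphism $\OO_X\to W[q]$. The Atiyah class is
natural and vanishes on $\OO_X$. Hence, for a tensor bundle $W$, the action of
$f_a$ on $W$ annihilates $x$. Taking $x=f$ gives the Jacobi identity (1), as
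in~\cite{Ka}. Taking $x=v_r$ gives $f_av_r=0$, hence (2). Taking $W=\End L$
gives~(3).

By (3) and antisymmetry, $u_i[x,y]=[x,u_iy]=[u_ix,y]$. Therefore
\[
u_iu_j[x,y]=[u_jx,u_iy]=u_ju_i[x,y].
\]
Since $C$ factors through the bracket, (4) follows.
\end{proof}

\begin{lem}\label{lem:quartic}
If $n=3$, then
\[
\str(VP)=\str(CP)=-\frac N8,\qquad \str(P^2)=-\frac{N(N+1)}8 .
\]
\end{lem}

\begin{proof}
An element $A$ of a fibre of $J_0$ has three eigenvalues with sum zero, each
occurring twice. Hence $\tr (A^4)=\frac14(\tr A^2)^2$. Polarizing, we obtain for
$A_1,\dots,A_4\in J_0$
\begin{equation}\label{eq:CH}
\begin{aligned}
&\str(A_1A_2A_3A_4)+\str(A_1A_2A_4A_3)+\str(A_1A_3A_2A_4)\\
&\qquad=-\tfrac14\,(s_{12}s_{34}+s_{13}s_{24}+s_{14}s_{23}),
\end{aligned}
\end{equation}
where $s_{lm}=\str(A_lA_m)$. We apply this four times, always in total degree six.
Traces of degree three vanish, and $A'=A+\frac16\str A$.

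First, let $v$ be one of the $v_r$ and put $Z=v\otimes v$. Then $\str Z=1$ and
$Z^2=Z$. Also $Zu_iZ=0$, because $(v,u_iv)\in\HH^3(X,\OO_X)=0$. For the quadruple
$(Z',Z',u_i,u_i)$, equation~\eqref{eq:CH} reads
\[
2\Bigl(\frac43\str(ZP)+\frac N{36}\Bigr)+\Bigl(\frac13\str(ZP)+\frac N{36}\Bigr)
=-\frac14\cdot\frac76\,N .
\]
So $\str(ZP)=-N/8$, and averaging over $r$ gives $\str(VP)=-N/8$.

Second, take $(C',V',u_i,u_i)$. By Lemma~\ref{lem:central}, the class $C'$ is
central, $C'V'=\frac16(C+V)+\frac1{36}$, and $\str(C'V')=\frac16$. Thus
\[
3\Bigl(\frac{\str(CP)+\str(VP)}6+\frac N{36}\Bigr)=-\frac N{24}.
\]
This gives $\str(CP)=-N/8$, and consequently $\str(C'P')=N/24$.

Third, take $(Cu_j,u_j,u_i,u_i)$. This is allowed, since $Cu_j=u_jC$ is symmetric
and its trace has degree three. By Lemma~\ref{lem:central}(4), the three terms on
the left of~\eqref{eq:CH} are equal. Hence
\[
3\str(CP^2)=-\frac14(N+2)\str(CP),\qquad\text{so}\qquad
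\str(CP^2)=\frac{N(N+2)}{96}.
\]

Last, take $(C',P',u_j,u_j)$. As $C'$ is central, we get
$3\str(C'P'P)=-N^2/96$, that is,
\[
\str(CP^2)-\frac{N^2}{48}+\frac16\str(P^2)+\frac{N^2}{36}=-\frac{N^2}{288}.
\]
Substituting the value of $\str(CP^2)$ gives $\str(P^2)=-N(N+1)/8$.
\end{proof}

\refstepcounter{thm}
\subsection*{\thethm.~Two operators on $J_0$}
Define self-adjoint classes $Q\in\HH^2(X,\End J)$ and $S\in\HH^2(X,\End J_0)$ by
\[
Q(B)=-f_aBf_a,\qquad S(B)=u_i\str(u_iB).
\]
Let $Q_0(B)=Q(B)'$ be the compression of $Q$ to $J_0$. For $A\in J_0$, let $D_A$
be the compression to $J_0$ of the operator $M_A(B)=\frac12(AB+BA)$. It is
self-adjoint and traceless.

\begin{lem}\label{lem:traces}
For $A,B\in J_0$ we have
\begin{align*}
\Tr Q_0&=-\frac12-\frac1d, &
\Tr (Q_0^2)&=\Bigl(\frac34-\frac2d\Bigr)\theta+\frac1{d^2},\\
\Tr S&=\Tr (S^2)=N, &
\Tr(Q_0S)&=\str(CP),\\
\Tr(Q_0D_A)&=-\Bigl(\frac12+\frac2d\Bigr)\str(CA), &
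\Tr(SD_A)&=\str(PA),\\
\Tr(D_AD_B)&=\Bigl(\frac{d+2}4-\frac2d\Bigr)\str(AB).
\end{align*}
\end{lem}

\begin{proof}
The formulas involving $S$ follow from its definition and from $Q(u_i)=Cu_i$,
which holds by Lemma~\ref{lem:central}(3).

If an operator $B\mapsto\sum Y_1BY_2$ preserves $J$, then its trace on $J$ is
\[
\frac12\sum\bigl(\str Y_1\str Y_2+\str(Y_1Y_2^{\,t})\bigr).
\]
This gives $\Tr Q=-\frac12$, $\Tr(QM_A)=-\frac12\str(CA)$,
$\Tr(M_AM_B)=\frac{d+2}4\str(AB)$, and
\[
\Tr (Q^2)=\tfrac12\bigl(\theta+\str(f_af_bf_af_b)\bigr).
\]
By the Jacobi identity,
\[
2\str(f_af_bf_af_b)-2\theta=\str\bigl([f_a,f_b][f_a,f_b]\bigr)
=C_{ce}\str(f_cf_e)=-\theta .
\]
Therefore $\Tr (Q^2)=\frac34\theta$.

It remains to pass to $J_0$. For self-adjoint operators $G,H$ on $J$, with
compressions $G_0,H_0$, we have $\Tr G_0=\Tr G-\frac1d\str G(1)$ and
\[
\Tr(G_0H_0)=\Tr(GH)-\frac2d\str\bigl(G(1)H(1)\bigr)
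+\frac1{d^2}\str G(1)\,\str H(1).
\]
Now use $Q(1)=C$ and $M_A(1)=A$.
\end{proof}

The conjugation of Lemma~\ref{lem:HR}(2) fixes the Atiyah class up to sign and
commutes with products and contractions. So $C$ and $Q$ are real before the
rescaling of $f$, and the rescaling multiplies them by a real number. The classes
$V$, $P$ and $S$ are real because they do not depend on a choice of basis.

On the real points of $J_0$, the form $\str(AB)$ is negative definite. On real
self-adjoint endomorphisms of $J_0$, the form $\Tr(GH)$ is positive definite.
Moreover $J_0$ is a nontrivial irreducible representation of the holonomy group.
So Lemma~\ref{lem:HR}(3) gives
\begin{align}
\str(A^2)&\ge0 &&\text{for real } A\in\HH^2(X,J_0),\label{eq:pos1}\\
\Tr(G^2)&\le0 &&\text{for real, self-adjoint, traceless }
G\in\HH^2(X,\End J_0).\label{eq:pos2}
\end{align}

\begin{prop}\label{prop:ineq}
Assume that $h>0$.
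\begin{enumerate}
\item If $n=2$, then $4h\le(-25\theta-1)(h+5)$.
\item If $n=3$, then
\begin{equation}\label{eq:two-sided}
\frac{13(7h+12)}{72(h+91)}\ \le\ -\theta\ \le\
\Bigl(b_2+6-\frac8{h+4}\Bigr)^{-1}.
\end{equation}
\end{enumerate}
\end{prop}

We treat the two dimensions in turn.

\subsection*{The case $n=2$}
Here $d=-4$. The square of an element of $J_0$ is a scalar, so $P=-N/4$ and
$\str(CP)=-N/4$. Let $Q_1$ and $S_1$ be the traceless parts of $Q_0$ and $S$. By
Lemma~\ref{lem:traces},
\begin{align*}
\Tr (Q_1^2)&=\frac54\theta+\frac1{16}-\frac1{80}=\frac{25\theta+1}{20},\\
\Tr (S_1^2)&=N-\frac{N^2}5=-\frac{h(h+5)}5,\\
\Tr(Q_1S_1)&=-\frac N4+\frac N{20}=\frac h5 .
\end{align*}
The Cauchy--Schwarz inequality for~\eqref{eq:pos2} gives (1).

\subsection*{The case $n=3$}
Here $d=-6$. Lemmas~\ref{lem:quartic} and~\ref{lem:traces} give
$\Tr Q_0=-\frac13$ and
\begin{gather*}
\Tr(D_AD_B)=-\tfrac23\str(AB),\qquad \Tr(Q_0D_A)=-\tfrac16\str(C'A),\\
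\str(C'^2)=\theta+\frac16,\qquad \str(C'P')=\frac N{24},\qquad
\str(P'^2)=\frac{N^2}{24}-\frac N8 .
\end{gather*}
Hence the real classes
\[
Q_1=Q_0+\frac1{42}-\frac14D_{C'},\qquad S_1=S-\frac N{14}+\frac32D_{P'}
\]
are the projections of $Q_0$ and $S$ to the orthogonal complement of the scalars
and of all the $D_A$. We compute
\begin{align*}
\Tr (Q_1^2)&=\frac{13}{12}\theta+\frac1{36}-\frac1{126}
+\frac1{24}\Bigl(\theta+\frac16\Bigr)=\frac{3(42\theta+1)}{112},\\
\Tr (S_1^2)&=N-\frac{N^2}{14}+\frac32\Bigl(\frac{N^2}{24}-\frac N8\Bigr)
=-\frac{h(h+91)}{112},\\
\Tr(Q_1S_1)&=-\frac N8+\frac N{42}-\frac N{96}=\frac{25h}{224}.
\end{align*}
The Cauchy--Schwarz inequality for~\eqref{eq:pos2} gives
\[
625h\le12(-42\theta-1)(h+91),
\]
which is the first inequality in~\eqref{eq:two-sided}.

For the second one, apply~\eqref{eq:pos1} to the traceless part of
$C+aV+(1+a)bP/N$, with $a,b\in\RR$. By Lemmas~\ref{lem:central}(2)
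and~\ref{lem:quartic}, this says that
\[
0\le\theta+\frac{a^2}k+(1+a)^2\Bigl(\frac16+\frac b{12}+\frac{h+3}{24h}\,b^2\Bigr).
\]
The minimum of the last bracket over $b$ is $1/m$, where $m=8(h+3)/(h+4)$. The
minimum of $a^2/k+(1+a)^2/m$ over $a$ is $1/(k+m)$. Since $k+m=b_2+6-8/(h+4)$,
Proposition~\ref{prop:ineq} is proved. \qed

\section{Third Betti Numbers}\label{sec:betti}

We now express $\theta$ through the characteristic number
\[
T=\int_X\td(X)^{1/2}.
\]
We use the following result of Nieper-Wi{\ss}kirchen~\cite{NW}, which extends a
formula of Hitchin and Sawon~\cite{HS}. For a hyperk\"ahler manifold of dimension
$2n$, there is a positive multiple $\lambda$ of the Beauville--Bogomolov quadratic
form such that, for $\alpha\in\HH^2(X,\RR)$:
\begin{enumerate}
\item[(i)] $\int_X\td(X)^{1/2}e^\alpha=(1+\lambda(\alpha))^n\,T$;
\item[(ii)] $\int_X\td(X)e^\alpha$ is a polynomial in $\lambda(\alpha)+2$, which
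is even if $n$ is even and odd if $n$ is odd.
\end{enumerate}
Statement (ii) is the parity of the Chebyshev expansion in
\cite[Theorem~5.2]{NW}. Note that (i) implies $T>0$.

\begin{lem}\label{lem:T}
If $n=2$, then $4T(1+\theta)=3$. If $n=3$, then $2T(1+3\theta)=1$.
\end{lem}

\begin{proof}
Take for $\alpha$ a real multiple of $\sigma+\bs$ with $\lambda(\alpha)=1$, and
write $\langle\gamma\rangle=\int_X\gamma e^\alpha$. Let $\eta$ be the two-form
corresponding to $A\in J$, and put $p_r=\frac12\tr (A^r)$. Then
\[
\eta\,\frac{\sigma^{n-1}}{(n-1)!}=p_1\frac{\sigma^n}{n!},\qquad
\eta^2\frac{\sigma^{n-2}}{(n-2)!}=(p_1^2-p_2)\frac{\sigma^n}{n!}.
\]
For $A=C$ we have $p_2/p_1^2=-2\theta$. Since $C$ is proportional to $c_2$, it
follows that
\[
\frac{\langle c_2^2\rangle\langle1\rangle}{\langle c_2\rangle^2}
=\frac{n-1}n\,(1+2\theta).
\]
Now $\td^{1/2}=1+c_2/24+(7c_2^2-4c_4)/5760+\cdots$, so (i) gives
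\[
\langle1\rangle=T,\qquad\langle c_2\rangle=24nT,\qquad
\langle7c_2^2-4c_4\rangle=2880\,n(n-1)T.
\]
Hence $\langle c_2^2\rangle=576\,n(n-1)(1+2\theta)T$ and
\[
\langle\td_4\rangle=\frac{\langle3c_2^2-c_4\rangle}{720}=2n(n-1)(1+\theta)T .
\]
For $n=2$ the left side is $\chi(\OO_X)=3$. For $n=3$ the polynomial in (ii) is
\[
T\bigl(\lambda^3+6\lambda^2+12(1+\theta)\lambda\bigr)+4,
\]
and it vanishes at $\lambda=-2$.
\end{proof}

\begin{remark}
A generalized Kummer fourfold has $h=4$ and $T=27/32$, so $\theta=-1/9$. It gives
equality in Proposition~\ref{prop:ineq}(1). A generalized Kummer sixfold has
$b_2=7$, $h=4$ and $T=2/3$, so $\theta=-1/12$. It gives equality on the right
of~\eqref{eq:two-sided}.
\end{remark}

The next statement will be applied to components of fixed loci. The restrictions
on Betti numbers in~\cite{Gu} do not imply it.

\begin{prop}\label{prop:fourfold}
Every hyperk\"ahler fourfold has positive Euler characteristic.
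\end{prop}

\begin{proof}
Suppose that $E=-e(X)\ge0$. Salamon's relation~\cite{Sal} reads
$b_3+b_4=46+10b_2$, so
\[
e(X)=48+12b_2-3b_3=3b_4-18b_2-90.
\]
The first expression and $b_2\ge 3$ give $6h\ge84+E$. The map
$\Sym^2\HH^2\to\HH^4$ is injective~\cite{Ve1}, so the second expression gives
\[
E\le90+\tfrac32\,b_2(11-b_2)\le135 .
\]
From $\int_X(3c_2^2-c_4)=2160$ we get $T=(3024+E)/3456$. By Lemma~\ref{lem:T},
$-\theta=(432+E)/(3024+E)$. Proposition~\ref{prop:ineq}(1) now becomes
\[
h(216-E)\le6(324+E).
\]
Thus $(84+E)(216-E)\le36(324+E)$, that is, $E(E-96)\ge6480$. This is false for
$0\le E\le135$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b3}]
Recall that $h=b_3/2$ is even. If $h>0$, then~\eqref{eq:two-sided} gives
\[
b_2+6-\frac8{h+4}\le\frac{72(h+91)}{13(7h+12)}.
\]
The left side increases with $h$ and the right side decreases. For $h=4,6,8$ we
obtain $b_2\le8$, $b_2\le4$ and $b_2\le2$ respectively. As $b_2\ge3$, this proves
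(1) and the first half of (2).

Suppose that $b_2\ge8$ and $b_3\ne0$. Then $b_3=4$, or $b_2=b_3=8$. By
\cite{LL,Ve1}, the real Lie algebra $\mathfrak{so}(3,b_2-3)$ of $\HH^2(X,\RR)$
acts on $\HH^3(X,\RR)$ and contains the operator that is $\sqrt{-1}\,(p-q)$ on
$\HH^{p,q}$. This operator is invertible on $\HH^3$, so $\HH^3$ contains neither
the trivial nor the standard representation. For $b_2\ge8$ there is no nontrivial
representation of dimension four. For $b_2=b_3=8$, the space $\HH^3(X,\CC)$ would
be a half-spin representation. But the two half-spin representations of
$\mathfrak{so}(3,5)$ are exchanged by complex conjugation, so neither is real.
This proves~(2).

For (3), write $\chi^1=\chi(X,\Omega_X^1)$. Lemma~\ref{lem:HR}(1) gives
$h^{1,q}=h^{1,6-q}$ and $h^{1,3}\ge h^{1,1}$. Hence
\begin{equation}\label{eq:chi1}
\chi^1=2h-2h^{1,1}-h^{1,3}\le2h-3 .
\end{equation}
So it is enough to exclude $h=6$ when $e(X)=0$. The odd Chern classes vanish, and
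in terms of Chern numbers we have
\begin{gather*}
\chi(\OO_X)=\frac{10c_2^3-9c_2c_4+2c_6}{60480},\qquad
\chi^1=\frac{c_2^3-c_2c_4}{24}-246\,\chi(\OO_X),\\
T=\frac{31c_2^3-44c_2c_4+16c_6}{967680}.
\end{gather*}
As $\chi(\OO_X)=4$, these give
\[
5760\,T=3912+23\chi^1+\tfrac14e(X).
\]
If $e(X)=0$ and $h=6$, then $\chi^1\le9$, so $5760\,T\le4119$. By
Lemma~\ref{lem:T}, $-\theta\le413/4119$. On the other hand,
\eqref{eq:two-sided} gives $-\theta\ge39/388$. This is a contradiction, because
\[
413\cdot388=160244<160641=39\cdot4119 .\qedhere
\]
\end{proof}

\section{Fixed Loci and Cohomology}\label{sec:fixed}

In this section $X$ is a hyperk\"ahler sixfold. We begin with a fact that does not
involve automorphisms.

\begin{lem}\label{lem:codim2}
Let $F\subset X$ be a connected closed complex submanifold of dimension four on
which $\sigma$ is nondegenerate. Then $e(F)>0$.
\end{lem}

\begin{proof}
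We first show that $\HH^1(F,\OO_F)=0$. Contract the fundamental class of $F$ in
$\HH^2_F(X,\Omega_X^2)$ with the bivector $\sigma^{-1}$. This gives a class
$\tau\in\HH^2_F(X,\OO_X)$. Its image in $\HH^2(X,\OO_X)$ is $c\bs$ for some
$c\in\CC$. The class $c\bs\sigma^3$ is a nonzero multiple of $[F]\sigma^2$, and
$\int_F\sigma^2\bs^2\neq0$. Hence $c\ne0$.

Let $U$ be a tubular neighborhood of $F$. The map
$\HH^1(U,\CC)=\HH^1(F,\CC)\to\HH^1(F,\OO_F)$ is surjective. So every
$x\in\HH^1(F,\OO_F)$ extends to a class $\tilde x\in\HH^1(U,\OO_U)$. By excision,
\[
\tilde x\cup\tau\in\HH^3_F(U,\OO_U)=\HH^3_F(X,\OO_X).
\]
The map from this group to $\HH^3(U,\OO_U)$ factors through $\HH^3(X,\OO_X)=0$.
Thus $\tilde x\cup\bs=0$ on $U$, and $x\cup\bs=0$ on $F$. Multiplication by
$\sigma$ is an isomorphism $\Omega^1_F\to\Omega^3_F$, so conjugating gives $x=0$.

By Serre duality $\HH^3(F,\OO_F)=0$ as well, so $\chi(\OO_F)>0$. By the
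decomposition theorem~\cite{Be1}, a finite \'etale cover of the symplectic
manifold $F$ is a product of a torus and hyperk\"ahler manifolds. The torus is a
point because $\chi(\OO_F)\ne0$. So the cover is a product of two K3 surfaces or a
hyperk\"ahler fourfold, and Proposition~\ref{prop:fourfold} gives $e(F)>0$.
\end{proof}

\refstepcounter{thm}
\subsection*{\thethm.~The Lefschetz formula}
Fix a Ricci-flat K\"ahler metric on $X$. A numerically trivial automorphism fixes
its K\"ahler class, so it is an isometry. The isometry group is finite, since $X$
has no Killing fields. Therefore, if $\Aut_\QQ(X)$ is nontrivial, it contains an
element $g$ of prime order $p$. We assume from now on that such a $g$ exists.

As $g$ preserves the metric and $\sigma$, it preserves the quaternionic structure.
Each component $F$ of the fixed locus is therefore a complex submanifold for all
three complex structures, and $\sigma|_F$ is symplectic. Write $\dim F=2r$.

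The form $\sigma$ pairs the eigenbundles of $g$ on $T_X|_F$ with inverse
eigenvalues. So the Chern roots of $T_F$ may be written $\pm w_1,\dots,\pm w_r$,
and those of the normal bundle $\pm z_1,\dots,\pm z_{3-r}$. Here $\pm z_j$ belongs
to the eigenvalue $e^{\pm it_j}$, with $0<t_j\le\pi$ and $i=\sqrt{-1}$. Put
\[
\varphi(t)=\frac1{(1-e^{it})(1-e^{-it})}=\frac1{4\sin^2(t/2)} .
\]
Then $(1+ye^{it})(1+ye^{-it})\varphi(t)=(1+y)^2\varphi(t)-y$. Since $g$ acts
trivially on every Hodge group, the holomorphic Lefschetz formula~\cite{AS} reads
\begin{equation}\label{eq:lef}
\begin{aligned}
\sum_m\chi(X,\Omega^m_X)\,y^m=\sum_F\int_F
&\prod_{l=1}^r(-w_l^2)\bigl((1+y)^2\varphi(-iw_l)-y\bigr)\\
&\times\prod_{j=1}^{3-r}\bigl((1+y)^2\varphi(t_j-iz_j)-y\bigr).
\end{aligned}
\end{equation}

The next lemma comes from an equivariant form of Salamon's relation.

\begin{lem}\label{lem:tori}
Every component of the fixed locus of $g$ is a two-dimensional torus, and
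$e(X)=0$.
\end{lem}

\begin{proof}
Divide~\eqref{eq:lef} by $(-y)^3$ and put $x=-(1+y)^2/y$. The factors become
\[
-w_l^2+x\Bigl(1-\frac{w_l^2}{12}+\cdots\Bigr)
\qquad\text{and}\qquad 1+x\,\varphi(t_j-iz_j).
\]
Modulo $x^2$, the contribution of $F$ is therefore
\[
e(F)\Bigl(1+x\Bigl(\frac r{12}+\sum_{j=1}^{3-r}\varphi(t_j)\Bigr)\Bigr).
\]
The same computation for the identity map shows that the left side is
$e(X)(1+3x/12)$ modulo $x^2$. Hence
\begin{equation}\label{eq:salamon}
\sum_Fe(F)=e(X),\qquad
\sum_Fe(F)\sum_{j=1}^{3-r}\Bigl(\varphi(t_j)-\frac1{12}\Bigr)=0 .
\end{equation}
Each inner sum is positive, since $r\le2$ and $\varphi(t_j)\ge\frac14$. A
component $F$ is a point, a K3 surface, a two-dimensional torus or a fourfold. By
Lemma~\ref{lem:codim2}, we have $e(F)\ge0$ in all cases, with equality only for
tori. Both assertions now follow from~\eqref{eq:salamon}.
\end{proof}

\begin{prop}\label{prop:chi}
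We have $\chi(X,\Omega_X^1)\ge6$.
\end{prop}

\begin{proof}
Write $\varphi_j=\varphi(t_j-iz_j)$. The tangent bundle of each $F$ is trivial, so
the coefficients of $1$ and $y$ in~\eqref{eq:lef} give
\[
4=\sum_F\int_F\varphi_1\varphi_2,\qquad
\chi(X,\Omega_X^1)=\sum_F\int_F(6\varphi_1\varphi_2-\varphi_1-\varphi_2).
\]
Put $\psi=\varphi-\frac29$, which is positive on $(0,\pi]$. Constants integrate to
zero, so
\[
\chi(X,\Omega_X^1)-6=\frac92\sum_F\int_F\psi(t_1-iz_1)\,\psi(t_2-iz_2)
=-\frac94\sum_F\int_F R_F(z_1,z_2),
\]
where
\[
R_F(z_1,z_2)=\psi''(t_1)\psi(t_2)\,z_1^2+2\psi'(t_1)\psi'(t_2)\,z_1z_2
+\psi(t_1)\psi''(t_2)\,z_2^2
\]
and the primes now denote derivatives. We must show that
$\int_FR_F(z_1,z_2)\le0$.

From $\varphi'^2=4\varphi^3-\varphi^2$ and $\varphi''=6\varphi^2-\varphi$ we get
\[
\psi\psi''-\psi'^2=2\varphi\Bigl(\varphi-\frac13\Bigr)^2\ge0 .
\]
So $R_F$ is a positive semidefinite quadratic form.

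The curvature of $T_X$ has type $(1,1)$ for all three complex structures. Its
restriction to the surface $F$ is therefore anti-self-dual. The eigenbundles of
$g$ are parallel, so they are Hermite--Einstein of degree zero. By the Hodge index
theorem, the intersection form is negative definite on the real span of their
first Chern classes. An eigenbundle of rank $\rho$ also satisfies the
Bogomolov--L\"ubke inequality $\int_F(2\rho c_2-(\rho-1)c_1^2)\ge0$;
see~\cite[Chapter~IV]{Ko}. There are three cases.

\smallskip\noindent
\emph{The case $p=2$.} Here $t_1=t_2=\pi$ and $\psi'(\pi)=0$. So $R_F$ is a
nonnegative multiple of $z_1^2+z_2^2=-c_2(N_{F/X})$, whose integral is at most
zero.

\smallskip\noindent
\emph{The case $p$ odd and $t_1\neq t_2$.} The classes $z_1,z_2$ are the first
Chern classes of eigenbundles of rank one. The matrix $(\int_Fz_jz_l)$ is negative
semidefinite and $R_F$ is positive semidefinite, so $\int_FR_F\le0$.

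\smallskip\noindent
\emph{The case $p$ odd and $t_1=t_2$.} Now $z_1,z_2$ are the Chern roots of one
eigenbundle of rank two. In terms of its Chern classes,
\[
R_F=\tfrac12(\psi\psi''+\psi'^2)\,c_1^2
+\tfrac12(\psi\psi''-\psi'^2)\,(c_1^2-4c_2).
\]
Both terms have integral at most zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Aut_\QQ(X)\ne\{1\}$, then $e(X)=0$ by Lemma~\ref{lem:tori}, and
$\chi(X,\Omega^1_X)\ge6$ by Proposition~\ref{prop:chi}. This contradicts
Theorem~\ref{thm:b3}(3).
\end{proof}

\appendix

\section{The Hodge--Riemann relation for tensor bundles}

The facts below belong to the Hodge theory of hyperholomorphic bundles, due to
Verbitsky~\cite{Ve2}. They are not new. We include a proof in order to fix the
real structure and the sign used in Section~\ref{sec:atiyah}.

\refstepcounter{thm}
\subsection*{\thethm.~Conjugation}
Let $X$ be a hyperk\"ahler manifold of dimension $2n\ge4$, with a Ricci-flat
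K\"ahler metric. Its holonomy group is $\mathrm{Sp}(n)$. A \emph{tensor bundle} is
a parallel subbundle of some $T_X^{\otimes a}\otimes(T_X^*)^{\otimes b}$.

The quaternionic structure defines parallel conjugate-linear isometries $\kappa$
of $T_X$ and of $\Lambda^{0,1}$, which commute with the holonomy. Extend $\kappa$
multiplicatively to $(0,q)$-forms with tensor values. It commutes with
contractions, and we normalize $\sigma$ so that $\kappa$ fixes $\sigma$ and $\bs$.
Elements fixed by $\kappa$ are called \emph{real}. For example, the real points of
$J$ are the quaternionic Hermitian endomorphisms, on which $\tr(A^2)$ is positive
definite.

\begin{lem}\label{lem:HR}
Let $W$ be a tensor bundle preserved by $\kappa$.
\begin{enumerate}
\item For $q\le n$, multiplication by $\bs^{n-q}$ is an isomorphism
$\HH^q(X,W)\to\HH^{2n-q}(X,W)$.
\item The map $\kappa$ acts on $\HH^*(X,W)$, compatibly with cup products and
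contractions. It fixes the Atiyah class up to sign.
\item Suppose that $W$ has no nonzero parallel section and that $\kappa^2=1$ on
$W$. Let $(\ ,\ )$ be a parallel symmetric form on $W$ that is positive definite on
real points. Then, for every real $x\in\HH^2(X,W)$, the class $(x,x)$ is a
nonpositive multiple of $\bs^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The bundle $\Lambda^{0,*}$ is the spinor bundle of $X$. Twice the Dolbeault
Laplacian $\square$ on $\Lambda^{0,*}\otimes W$ is the square of the twisted Dirac
operator. The scalar curvature vanishes, and the curvature tensor lies in
$\mathfrak{sp}(n)\otimes\mathfrak{sp}(n)$. So the Lichnerowicz formula takes the
form
\[
2\,\square=\nabla^*\nabla+\sum_\nu\xi_\nu\otimes\xi'_\nu ,
\]
where $\xi_\nu,\xi'_\nu$ lie in the real holonomy algebra and act on the two
factors. Consequently $\square$ commutes with $\kappa$, with multiplication by
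$\bs$, and with the adjoint of this multiplication.

Statement (1) now follows from the pointwise isomorphism
$\Lambda^{0,q}\to\Lambda^{0,2n-q}$. For (2), let $\kappa$ act on harmonic
representatives. It is multiplicative on forms and commutes with harmonic
projection, so it respects cup products. The Atiyah class is represented by the
curvature. This is a real two-form, invariant under the quaternionic structure and
with values in $\mathfrak{sp}(n)$, so $\kappa$ fixes it up to sign.

For (3), represent $x$ by a real harmonic form. Its contraction with $\bs$ is a
holomorphic section of $W$. By the formula for $\square$ this section is parallel,
hence zero. So in a real orthonormal frame of $W$, the components of $x$ are real
$(0,2)$-forms $\eta$ orthogonal to $\bs$.

Quaternionic Hermitian forms can be diagonalized. Thus, for each such $\eta$ and
each point, there is a basis $\epsilon_1,\dots,\epsilon_{2n}$ of $\Lambda^{0,1}$
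with
\[
\bs=\sum_{l=1}^n\epsilon_{2l-1}\wedge\epsilon_{2l},\qquad
\eta=\sum_{l=1}^n a_l\,\epsilon_{2l-1}\wedge\epsilon_{2l},
\]
where the $a_l$ are real and $\sum a_l=0$. Then
\[
\eta^2\,\bs^{n-2}=-\frac{\sum_l a_l^2}{n(n-1)}\,\bs^n .
\]
Summing over the frame, multiplying by $\sigma^n$ and integrating over $X$
gives~(3).
\end{proof}

\end{document}
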